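\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{{\cal E}}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Regular Graphs with Minimum Higher Spectral Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Aldous--Fill conjecture, proved recently by Zhu and by Abdi and Ghorbani, bounds the relaxation time of a connected regular graph on $n$ vertices by $(1+o(1))\frac{3n^2}{2\pi^2}$, with cubic graphs extremal. We solve the corresponding problem for the whole low end of the spectrum. Let $\tau_k=1/(1-\eta_k)$, where $\eta_k$ is the $k$-th largest eigenvalue of the transition matrix. Uniformly for $2\le k=o(n)$, every connected regular graph satisfies
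$$\tau_k\le(1+o(1))\max\Big\{\frac{6}{\pi^2k^2},\ \frac1{(k+1)^2}\Big\}\,n^2,$$
and this is attained for even $n$. The extremal graphs are cubic only for $k=2,3$. From $k=4$ on, their degree is asymptotic to $n/(k+1)$. We also find the asymptotic minimum of the $k$-th Laplacian eigenvalue for a given minimum degree, and show that the maximum of $\tau_k$ over all connected graphs is $(1+o(1))\frac{4n^3}{27k^3}$.
\vspace{4mm}

\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C81, 05C35
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, simple and connected. Let $G$ have $n$ vertices, adjacency matrix $A$ and diagonal degree matrix $D$. We list the eigenvalues of the Laplacian $L=D-A$ as $0=\mu_1<\mu_2\le\cdots\le\mu_n$. The number $\mu_2$ is the {\em algebraic connectivity} of $G$, and for a regular graph it is also the {\em spectral gap}.

The search for regular graphs with the smallest gap began with degree three. Guiduli \cite{Guiduli} and Brand, Guiduli, and Imrich \cite{BGI} settled a conjecture of Babai by showing that the cubic minimizer is a chain of copies of $K_4-e$, joined by bridges and closed by two small blocks. Abdi, Ghorbani, and Imrich \cite{AGI} proved that its gap is $(1+o(1))\frac{2\pi^2}{n^2}$ and that quartic minimizers are path-like as well. The quartic constant was found in \cite{AGquartic}, and higher degrees were studied in \cite{AGdiam}.

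Much of this work was driven by a question on random walks. Let $1=\eta_1>\eta_2\ge\cdots\ge\eta_n$ be the eigenvalues of the transition matrix $D^{-1}A$. For $k\ge2$ we call
$$\tau_k=\frac1{1-\eta_k}$$
the {\em $k$-th relaxation time}. Thus $\tau_2$ is the usual relaxation time, and $\tau_k=d/\mu_k$ in a $d$-regular graph. The following was conjectured by Aldous and Fill \cite[p.~217]{AF} and proved in 2026.

\begin{theorem}[Zhu \cite{Zhu}; Abdi and Ghorbani \cite{AG1}]\label{thm:AF}
Every regular graph on $n$ vertices has $\tau_2\le(1+o(1))\frac{3n^2}{2\pi^2}$. For even $n$ the bound is attained by cubic graphs.
\end{theorem}

The same papers show that the least value of $\mu_2$ for minimum degree $d\ge3$ is $(1+o(1))\frac{(d-1)\pi^2}{n^2}$; see also \cite{AG2} for regular graphs of even degree. For arbitrary graphs, Aksoy, Chung, Tait, and Tobin \cite{ACTT} had proved earlier that the maximum of $\tau_2$ is $(1+o(1))\frac{n^3}{54}$.

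All these results concern a single eigenvalue, whereas return probabilities and average hitting times depend on all the slow modes of the walk. Lyons and Oveis Gharan \cite{LOG} found the correct orders of magnitude: $\tau_k=O(n^2/k^2)$ for regular graphs and $\tau_k=O(n^3/k^3)$ in general. As far as we know, the extremal values were not known for any $k\ge3$. In the continuous setting, Friedlander \cite{Friedlander} proved that the $k$-th eigenvalue of a metric graph of total length $\ell$ is at least $\frac{\pi^2k^2}{4\ell^2}$, with equality for a star with $k$ equal legs.

Friedlander's theorem and Theorem~\ref{thm:AF} suggest that $\tau_k$ is maximized by a star of $k$ cubic chains. We show that this is true for $k=2,3$ and false for every larger $k$. For even $n$ and $2\le k=o(n)$, the maximum over regular graphs is
$$\max\tau_k=(1+o(1))\begin{cases}\dfrac{6n^2}{\pi^2k^2}&k=2,3,\\[3mm]\dfrac{n^2}{(k+1)^2}&k\ge4,\end{cases}$$
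and the upper bound holds for all $n$ (Theorem~\ref{thm:regular}). For $k\ge4$ it is attained by a star of $k+1$ almost complete graphs, and every asymptotically extremal graph has degree $(1+o(1))\frac n{k+1}$. We also prove that the least value of $\mu_k$ for minimum degree $d\ge3$ is $(1+o(1))\frac{(d-1)\pi^2k^2}{4n^2}$ when $dk=o(n)$ (Theorem~\ref{thm:mindeg}), and that the maximum of $\tau_k$ over all graphs is $(1+o(1))\frac{4n^3}{27k^3}$ (Theorem~\ref{thm:general}). The cases $k=2$ are the known results above. Our proofs do not use them.

The proofs for $k=2$ in \cite{Zhu} order the vertices by one eigenvector and compare the graph with a path. For larger $k$ the natural comparison is with a tree, but passing to a spanning tree destroys the degree condition. We instead partition the graph into clusters which keep almost all degrees, and on which the first $k$ eigenvectors are simultaneously almost constant (Lemma~\ref{lem:clusters}). This works uniformly in $k$ and $d$. Three ingredients come from earlier work: the spectral embedding as used in \cite{LOG}, Friedlander's way of cutting a tree (Lemma~\ref{lem:tree}), and the grouping of vertices after a small cut used in \cite{Zhu} (see Lemma~\ref{lem:dirichlet}).

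\section{Minimum eigenvalues of graphs with given minimum degree}

This section determines the least possible $\mu_k$ when the degree is small compared with $n/k$, and develops the tools for the later sections.

We write $\sigma=n/k$. Asymptotic statements refer to arbitrary sequences of graphs with $k\ge2$ and $\sigma\to\infty$, along which $k$ and $d$ may vary. By passing to subsequences, we may assume that each of $k$ and $d$ is constant or tends to infinity, and that $\sigma/d$ is bounded or tends to infinity.

\begin{theorem}\label{thm:mindeg}
Let $d\ge3$, $k\ge2$ and $n/(dk)\to\infty$. The minimum of $\mu_k$ over graphs on $n$ vertices with minimum degree at least $d$ is
$$(1+o(1))\frac{(d-1)\pi^2k^2}{4n^2}.$$
If $d$ is odd and $n$ is even, the same holds for the minimum over $d$-regular graphs.
\end{theorem}

For a real function $f$ on the vertices, let $\E(f)=\sum_{xy\in E(G)}(f(x)-f(y))^2$. Recall that
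\begin{equation}\label{eq:minmax}
\mu_k=\min_{\dim X=k}\ \max_{0\ne f\in X}\frac{\E(f)}{\|f\|^2}.
\end{equation}
In particular, if $k$ nonzero functions have pairwise disjoint and non-adjacent supports, then $\mu_k$ is at most the largest of their Rayleigh quotients.

Let $u_1,\ldots,u_k$ be orthonormal eigenvectors for $\mu_1,\ldots,\mu_k$, let $U$ be their span, and put $F(x)=(u_1(x),\ldots,u_k(x))$. Then $\E(f)\le\mu_k\|f\|^2$ on $U$, and
\begin{equation}\label{eq:F}
\|F(x)-F(y)\|=\max\{f(x)-f(y): f\in U,\ \|f\|=1\}.
\end{equation}
The trace on $U$ of the quadratic form $(f(x)-f(y))^2$ is $\|F(x)-F(y)\|^2$. If a positive semidefinite form $Q$ on $U$ has trace at most $\e^2k$, then at most $\e k$ of its eigenvalues exceed $\e$. Hence
\begin{equation}\label{eq:trace}
Q(f)\le\e\|f\|^2\ \text{ on a subspace of dimension } k'=\lceil(1-\e)k\rceil.
\end{equation}
When $\e\to0$, we have $k'=(1-o(1))k$, and eventually $k'=k$ if $k$ is constant.

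Finally, for an interval $I=[a,b]$ let $f_I=\min\{\max\{f,a\},b\}$. For intervals with disjoint interiors, comparing edge by edge gives
\begin{equation}\label{eq:truncate}
\sum_I\E(f_I)\le\E(f).
\end{equation}

\subsection{A Dirichlet inequality and a lemma on trees}

The first lemma is a rooted version of the path comparison in \cite{Zhu}. We prove it with a flow.

\begin{lemma}\label{lem:dirichlet}
Let a graph consist of a root $o$ and $s$ further vertices, each of the latter having degree at least $d\ge3$. If $f(o)=0$, then
$$\|f\|^2\le\frac{4(s+d+1)^2}{\pi^2(d-1)}\,\E(f).$$
\end{lemma}
\begin{proof}
Replace $f$ by $|f|$, and order the vertices as $o=v_0,v_1,\ldots,v_s$ so that the values $f_i=f(v_i)$ are non-decreasing. Fix $a<s$, and let $q\ge1$ edges leave $S=\{v_0,\ldots,v_a\}$. We claim that for $b=a+1$ or $b=a+d+1$ we have $b\le s$ and
\begin{equation}\label{eq:window}
\E(f_{[f_a,f_b]})\ge(d-1)\frac{(f_b-f_a)^2}{b-a}.
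\end{equation}
If $q\ge d-1$, this holds with $b=a+1$.

Let $q\le d-2$. A set of $t$ non-root vertices with $1\le t\le d$ is left by at least $t(d+1-t)\ge d$ edges, so $b=a+d+1\le s$. Put $B=\{v_{a+1},\ldots,v_{a+d}\}$ and $S'=\{v_b,\ldots,v_s\}$. If an edge joins $S$ to $S'$, then \eqref{eq:window} is clear. Otherwise let $B_0$ be the set of vertices $w\in B$ having $q_w\ge1$ neighbors in $S$. Each $w\in B_0$ has at least $d-q_w-(|B_0|-1)\ge d-q$ neighbors in $(B\setminus B_0)\cup S'$. Each vertex of $B\setminus B_0$ has a neighbor in $S'$, since $|B|=d$.

Send a unit flow from $S$ to $S'$ in three stages. First, put $1/q$ on each edge leaving $S$. Next, divide the inflow of each $w\in B_0$ equally among $d-q$ edges to $(B\setminus B_0)\cup S'$. Last, pass the inflow of each vertex of $B\setminus B_0$ to $S'$ along one edge. In each of the last two stages the total flow is at most $1$, and no edge carries more than $1/(d-q)$. So the sum of the squares of the flow is at most
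$$\frac1q+\frac2{d-q}\le\frac{d+1}{d-1},$$
where by convexity it suffices to check $q=1$ and $q=d-2$. The truncation $f_{[f_a,f_b]}$ equals $f_a$ on $S$ and $f_b$ on $S'$. Pairing its edge differences with the flow and applying Cauchy--Schwarz gives \eqref{eq:window}.

Starting from $a=0$, the claim yields indices $0=a_0<\cdots<a_r=s$ with gaps at most $d+1$. Let $\varphi$ be the piecewise linear function with $\varphi(a_i)=f_{a_i}$ that is constant on $[s,\infty)$. By \eqref{eq:truncate} and \eqref{eq:window}, $\E(f)\ge(d-1)\int\varphi'^2$. Also $\varphi$ is non-decreasing, $\varphi(0)=0$ and $f_i\le\varphi(i+d)$. Wirtinger's inequality now gives
$$\|f\|^2\le\int_0^{s+d+1}\varphi^2\le\frac{4(s+d+1)^2}{\pi^2}\int\varphi'^2.\qedhere$$
\end{proof}

\begin{lemma}[cf.\ Friedlander \cite{Friedlander}]\label{lem:tree}
Regard a tree $T$ as a union of unit segments. Give it a measure of total size $W>0$, consisting of non-negative weights at the vertices, with or without the length measure added. For every $k\ge2$ there is a nonempty set $Z$ of at most $k-1$ points such that each component of $T\setminus Z$ has measure at most $W/k$. If length is not added, $Z$ consists of vertices.
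\end{lemma}
\begin{proof}
Root $T$ at a vertex, and let $T_z$ consist of the point $z$ and all points below it. While the remaining measure exceeds $W/k$, choose a point $z$ farthest from the root such that $T_z$ has remaining measure at least $W/k$. These points form a closed set, so $z$ exists, and it is a vertex if length is not added. Put $z$ into $Z$ and discard $T_z$. By the choice of $z$, each branch below $z$ has remaining measure at most $W/k$. Each step discards at least $W/k$, so there are at most $k-1$ steps.
\end{proof}

\subsection{Clusters on which the low eigenvectors are almost constant}

A {\em cluster} is a part of a partition of $V(G)$ in which every part induces a connected subgraph. We obtain clusters by the standard procedure of splitting along small cuts.

\begin{lemma}\label{lem:split}
Let $1\le h\le n$ and $j\ge1$. There is a partition of $G$ into $N$ clusters, each with at least $h$ vertices, which has at most $jN$ edges between clusters and satisfies the following. Let $x,y$ lie in one cluster, let $f$ be any function, and put $\beta=\sqrt{(h-1)\E(f)}$. If $f(y)+\beta<t<f(x)-\beta$, then more than $j$ edges join $\{f>t\}$ to $\{f\le t\}$.
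\end{lemma}
\begin{proof}
Start with one cluster. As long as some cluster can be divided into two connected parts, each with at least $h$ vertices and with at most $j$ edges between them, divide it. At the end at most $j(N-1)$ edges have been cut.

Let $C$ be the cluster of $x$ and $y$. Each of $x,y$ lies in a connected $h$-vertex subset of $C$. By Cauchy--Schwarz along paths, $f>t$ on the first subset and $f<t$ on the second. Let $X$ be the component of $x$ in $C\cap\{f>t\}$, and let $Y$ be the component of $y$ in $C\setminus X$. Both have at least $h$ vertices. The set $C\setminus Y$ is connected, since every other component of $C\setminus X$ is adjacent to $X$. As $C$ was not divided, more than $j$ edges join $Y$ to $C\setminus Y$. Each of them has one end in $X$, and its other end has $f\le t$.
\end{proof}

The next lemma is the main tool of the paper.

\begin{lemma}\label{lem:clusters}
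Suppose that $G$ has minimum degree at least $d\ge3$, that $d=O(\sigma)$, and that $\mu_k=O(d/\sigma^2)$. Then there are a partition into clusters and an integer $d'=(1-o(1))d$, with $3\le d'\le d$, such that:
\begin{itemize}
\item[\rm(i)] only $o(n/d)$ vertices have fewer than $d'$ neighbors in their own cluster;
\item[\rm(ii)] $\|F(x)-F(y)\|^2=o(1/\sigma)$, uniformly over pairs $x,y$ in the same cluster.
\end{itemize}
\end{lemma}
We call the exceptional vertices in (i) {\em deficient}.
\begin{proof}
If $d$ is constant, apply Lemma~\ref{lem:split} with $h=\lceil\sigma^{1/2}\rceil$ and $j=\lceil\sigma^{1/4}\rceil$. At most $jn/h=o(n)$ edges are cut, so (i) holds with $d'=d$.

If $d\to\infty$, take $h=1$ and $j=\lceil d^{1/2}\rceil$. A cluster with at most $d$ vertices is left by at least $d$ edges. Hence $N\le n/d+2jN/d$, so $N=O(n/d)$ and $O(nd^{-1/2})$ edges are cut. Put $d'=\lceil d-d^{3/4}\rceil$. A deficient vertex meets more than $d^{3/4}$ cut edges, so there are $O(nd^{-5/4})$ of them. This proves (i).

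Suppose that (ii) fails. By \eqref{eq:F}, along a subsequence there are a unit $f\in U$ and vertices $x,y$ of one cluster with $f(x)-f(y)\ge8\delta$, where $\delta=c/\sqrt\sigma$ for a constant $c>0$. In both cases $\beta^2\le(h-1)\mu_k=o(\delta^2)$. So the interval $(f(y)+\beta,f(x)-\beta)$ has length greater than $4\delta$, and it contains a closed interval $J$ of length $\delta$ on which $|t|\ge\delta$. At most $\delta^{-2}$ vertices have their value in $J$.

Divide $J$ into $p$ equal intervals, where $p=\lceil4\delta^{-2}\rceil$ if $d$ is constant and $p=\lceil6\delta^{-2}/d\rceil$ if $d\to\infty$. In both cases $p=O(\sigma/d)$. By \eqref{eq:truncate} and averaging, one of these intervals, say $I$, has $\E(f_I)\le3\mu_k/p$ and has at most $3\delta^{-2}/p$ vertices with value in its interior. The number of such vertices is zero if $d$ is constant, and at most $d/2$ if $d\to\infty$.

We claim that $f_I$ changes by at least $|I|/3$ along each of $j$ edges. If no value of $f$ lies in the open middle third of $I$, use the edges that Lemma~\ref{lem:split} provides at the midpoint of $I$. Otherwise $d\to\infty$, and a vertex with value in the middle third has at least $d/2\ge j$ neighbors with values outside the interior of $I$. This proves the claim. It follows that $j\delta^2/(9p^2)\le3\mu_k/p$, that is,
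$$j\le\frac{27\mu_kp}{\delta^2}=O\Big(\frac d{\sigma^2}\cdot\frac\sigma d\cdot\sigma\Big)=O(1).$$
This contradicts $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mindeg}}\label{sec:proof}

\noindent{\bf The upper bound.} Let $d$ be odd. For $c\ge\max\{d+1,r\}$ with $c\equiv r\pmod2$, define a graph $R(c,r)$ on $\mathbb Z_c$. Join vertices at cyclic distance at most $(d-1)/2$, and add the edges $\{i,i+\lfloor c/2\rfloor\}$ for $1\le i\le(c-r)/2$. Then $r$ vertices have degree $d-1$ and the others have degree $d$.

A {\em leg} of length $\ell\ge0$ is a chain of $\ell$ copies of $K_{d+1}-e$ followed by an end block $R(d+2,1)$. Consecutive blocks are joined by bridges at vertices of degree $d-1$. For even $n$, attach $k$ legs by bridges to a {\em core} $R(c,k)$, where
$$c=n-k\big(\ell(d+1)+d+2\big).$$
The parity of $c$ is correct, so this is possible whenever $c\ge d+k$. We call the resulting $d$-regular graph a {\em spider} (Figure~\ref{fig:spiders}). For arbitrary $d$ and $n$, use complete graphs of the same orders as core and end blocks. This gives a graph of minimum degree at least $d$.

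\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=.6]
\draw (0,0) circle (.45);
\foreach \a in {0,120,240}{
 \begin{scope}[rotate=\a]
  \draw (.45,0)--(.8,0);
  \foreach \s in {.8,1.9}{
   \draw (\s,0)--(\s+.35,.3)--(\s+.7,0)--(\s+.35,-.3)--cycle;
   \draw (\s+.35,.3)--(\s+.35,-.3);
   \draw (\s+.7,0)--(\s+1.1,0);}
  \draw[dotted] (3,0)--(3.5,0);
  \draw (3.8,0) circle (.3);
 \end{scope}}
\begin{scope}[xshift=9.5cm]
 \draw (0,0) circle (.85);
 \foreach \a in {45,135,225,315}{
  \draw (\a:.85)--(\a:1.65);
  \draw (\a:2.5) circle (.85);}
\end{scope}
\end{tikzpicture}
\caption{A cubic spider with $k=3$, and a dense spider with $k=4$ and $\ell=0$. Circles stand for cores and end blocks.}\label{fig:spiders}
\end{figure}

Take $\ell$ as large as possible, so that $\ell=(1+o(1))\sigma/(d+1)\to\infty$. Define a function $f$ supported on one leg. It equals $a_i=\sin\frac{\pi i}{2\ell}$ at the vertex where the chain leaves its $i$-th block, equals $1$ on the end block, and is harmonic at the other vertices of the leg. A bridge followed by $K_{d+1}-e$ has effective resistance $\frac{d+1}{d-1}$, and $f\ge a_{i-1}$ on the $i$-th block. Therefore
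$$\frac{\E(f)}{\|f\|^2}\le\frac{\frac{d-1}{d+1}\sum_{i=1}^\ell(a_i-a_{i-1})^2}{(d+1)\sum_{i=1}^\ell a_{i-1}^2}=(1+o(1))\frac{(d-1)\pi^2}{4\sigma^2}.$$
The $k$ legs are disjoint and non-adjacent, so \eqref{eq:minmax} gives the upper bound.

\medskip
\noindent{\bf The lower bound.} We may assume that $\mu_k\le3d/\sigma^2$. Take the clusters of Lemma~\ref{lem:clusters}. Choose $\e\to0$ such that $\|F(x)-F(y)\|^2\le\e^2/\sigma$ within clusters, and put $k'=\lceil(1-\e)k\rceil$.

Contract the clusters, take a spanning tree $T$ of the result, and represent each edge of $T$ by an edge of $G$. Give a cluster $C$ the weight $|C|$, plus $d'$ for each of its deficient vertices. The total weight is $(1+o(1))n$. By Lemma~\ref{lem:tree}, there is a nonempty set $Z$ of at most $k'-1$ clusters such that every component of $T-Z$ has weight at most $s$, where $s=(1+o(1))\sigma$. Call the union of the clusters in such a component a {\em piece}.

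Choose a vertex $z_C$ in each $C\in Z$. For each piece $P$, choose an edge from $P$ to a vertex $o_P$ of some $C\in Z$, and write $z_P=z_C$. Let $H_P$ consist of this edge and the subgraph induced on $P$. The graphs $H_P$ are connected and pairwise edge-disjoint. The form
$$Q(f)=\sum_{C\in Z}\sum_{x\in C}(f(x)-f(z_C))^2+\sum_P|P|\,(f(o_P)-f(z_P))^2$$
has trace at most $n\e^2/\sigma=\e^2k$ on $U$. By \eqref{eq:trace} and $|Z|<k'$, there is a unit $f\in U$ with $Q(f)\le\e$ that vanishes at every $z_C$. Define
\begin{equation}\label{eq:g}
g=0\ \text{ on the clusters of }Z,\qquad g=f-f(o_P)\ \text{ on each piece }P.
\end{equation}
Then $\|f-g\|^2=Q(f)$, so $\|g\|=1-o(1)$.

Let $\E_P$ be the part of $\E(f)$ carried by the edges of $H_P$. For each deficient vertex $x\in P$, add to $H_P$ a set of $d'$ new vertices forming a clique with $x$, and give them the value $g(x)$. This adds no energy. The new graph has at most $s$ vertices besides $o_P$, all of degree at least $d'$. Apply Lemma~\ref{lem:dirichlet} to it with root $o_P$, and sum over the pieces:
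$$1-o(1)=\|g\|^2\le\frac{4(s+d+1)^2}{\pi^2(d'-1)}\sum_P\E_P\le(1+o(1))\frac{4\sigma^2}{\pi^2(d-1)}\,\mu_k.$$
In the last step we used $d=o(\sigma)$. This completes the proof.\qed

\section{Maximum relaxation times of regular graphs}

We now let the degree vary freely. Put
$$c_k=\max\Big\{\frac6{\pi^2k^2},\ \frac1{(k+1)^2}\Big\}.$$
Since $\frac9{16}<\frac6{\pi^2}<\frac{16}{25}$, the first term is the larger exactly when $k\le3$. The main result of the paper is the following.

\begin{theorem}\label{thm:regular}
Let $k\ge2$ and $n/k\to\infty$. Every regular graph on $n$ vertices satisfies $\tau_k\le(1+o(1))c_kn^2$, and for even $n$ this bound is attained. Moreover, consider a sequence of regular graphs with $\tau_k=(1+o(1))c_kn^2$.
\begin{itemize}
\item[\rm(i)] If $k\le3$, then all but finitely many of the graphs are cubic.
\item[\rm(ii)] If $k\ge4$, then their degree is $(1+o(1))\frac n{k+1}$.
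\end{itemize}
\end{theorem}

Theorem~\ref{thm:mindeg} covers $d=o(\sigma)$. When $d$ is comparable with $\sigma$, a piece may be a single dense cluster, and the comparison with a continuous string is no longer accurate. We then compare $G$ with a discrete tree.

\subsection{Trees with masses}

Let $T$ be a tree with at least $k\ge2$ vertices, carrying masses $m_v\ge1$ of total $M$. Define $\nu_k$ as in \eqref{eq:minmax}, with the quotient $\E_T(g)/\sum_vm_vg(v)^2$, where $\E_T$ is the energy on $T$.

\begin{lemma}\label{lem:masses}
\begin{itemize}
\item[\rm(i)] If $M<k+1$, then $M^2\nu_k\ge k^2+2k\sqrt{k-1}$.
\item[\rm(ii)] If $M\ge k+1$, then $M\sqrt{\nu_k}\ge\dfrac{4kM}{3M+k-3}$.
\end{itemize}
In particular, $M^2\nu_2\ge\frac{64}9$, and $M^2\nu_k\ge(k+1)^2$ for $k\ge3$.
\end{lemma}
\begin{proof}
(i) Here $T$ has exactly $k$ vertices. Its degrees $b_v\ge1$ sum to $2k-2$, so $\sum\sqrt{b_v}\ge k-1+\sqrt{k-1}$ by concavity. Taking the trace and applying Cauchy--Schwarz, we get
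$$(k-1)\nu_k\ge\sum_v\frac{b_v}{m_v}\ge\frac{(k-1)(\sqrt{k-1}+1)^2}M.$$
As $M\ge k$, (i) follows.

(ii) Put $\rho=(M-1)/k\ge1$ and $\psi=(3\rho+1)^2/16$. The assertion is that $\nu_k\ge1/\psi$. Give $T$ the length measure together with the weight $m_v-1$ at each vertex $v$. The total is $M-1$. Lemma~\ref{lem:tree} gives a set $Z$ of at most $k-1$ points such that every component of $T\setminus Z$ has measure at most $\rho$.

Extend functions linearly along the edges. Every $k$-dimensional space of functions contains some $g\ne0$ vanishing on $Z$. So it suffices to show, for such $g$ and each component $P$ containing a vertex, that
\begin{equation}\label{eq:psi}
\sum_{v\in P}m_vg(v)^2\le\psi\,\E_P,\qquad\text{where }\E_P=\int_Pg'^2.
\end{equation}

Let $z\in Z$ be a boundary point of $P$. List the vertices of $P$ as $v_1,\ldots,v_r$ by distance from $z$, and let $t\in(0,1]$ be the distance to $v_1$. The distance to $v_i$ is at most $t+i-1$, so $g(v_i)^2\le(t+i-1)\E_P$. Put $\ell=t+r-1\le r$. Since $P$ has length at least $\ell$, we have $\sum_i(m_{v_i}-1)\le\rho-\ell$. Hence the left side of \eqref{eq:psi} is at most $\E_P$ times
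$$\sum_{i=1}^r(t+i-1)+(\rho-\ell)\ell\le r\rho-\binom r2.$$
For $r=1$ this is $\rho$, and $16(\psi-\rho)=(9\rho-1)(\rho-1)\ge0$. For $r\ge3$ we use
$$\psi-r\rho+\binom r2=\frac1{16}\Big(3\rho+1-\frac{8r}3\Big)^2+\frac{r(r-3)}{18}\ge0.$$

Let $r=2$, and put $e=\rho-1\ge t$. We have $\E_P\ge g(v_1)^2/t+(g(v_2)-g(v_1))^2$. The inverse of the matrix of this form is $\left(\begin{smallmatrix}t&t\\t&1+t\end{smallmatrix}\right)$, whose largest eigenvalue is $t+\frac12+\sqrt{t^2+1/4}\le1+t+t^2$. So the left side of \eqref{eq:psi} is at most $\E_P$ times
$$1+t+t^2+(e-t)(1+t)=1+e(1+t)\le1+\tfrac32e+\tfrac12e^2\le\psi,$$
where we used $t\le(1+e)/2$. This proves (ii).

For $k=2$ the bound in (ii) exceeds $8/3$. For $k\ge3$ it can be written as
\begin{equation}\label{eq:stable}
\frac{k+1}{M\sqrt{\nu_k}}\le1-\frac{k-3}{4k}\Big(1-\frac{k+1}M\Big)\le1.
\end{equation}
Together with (i), this gives the last assertion.
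\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}

We begin with attainment for even $n$. For $k\le3$, use Theorem~\ref{thm:mindeg} with $d=3$. For $k\ge4$, let $d$ be the largest odd integer with $(k+1)d+3k\le n$, so that $d=\frac n{k+1}+O(1)$. Take the spider with $\ell=0$. The indicator function of a leg has Rayleigh quotient $1/(d+2)$. Hence
$$\tau_k\ge d(d+2)=(1+o(1))\frac{n^2}{(k+1)^2}.$$

Now let $G$ be $d$-regular. Since $c_kn^2\ge6\sigma^2/\pi^2$, in proving the remaining assertions we may assume that $\tau_k>\sigma^2/2$, that is, $\mu_k<2d/\sigma^2$. This excludes cycles, which have
$$\tau_k=\frac{1+o(1)}{2\pi^2}\cdot\frac{n^2}{\lfloor k/2\rfloor^2}\le(1+o(1))\frac{9\sigma^2}{2\pi^2}.$$
So $d\ge3$. Also $k(d-\mu_k)^2\le\tr A^2=nd$, which gives $d\le(1+o(1))\sigma$.

\medskip
\noindent{\bf Case 1.} $\sigma/d\to\infty$.

By Theorem~\ref{thm:mindeg},
$$\tau_k\le(1+o(1))\frac{4d}{\pi^2(d-1)}\,\sigma^2\le(1+o(1))\frac{6\sigma^2}{\pi^2}.$$
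Unless $d=3$ and $k\le3$, this falls short of $c_kn^2$ by a constant factor.

\medskip
\noindent{\bf Case 2.} $\sigma/d$ is bounded.

Take the clusters of Lemma~\ref{lem:clusters} and a tree $T$ on them as in Subsection~\ref{sec:proof}. A cluster without deficient vertices has more than $d'$ vertices, so only $o(n/d)$ clusters have at most $d'$ vertices. Thus the masses $m_C=\max\{|C|/d',1\}$ have total
$$M=(1+o(1))\,n/d,$$
and there are $O(n/d)$ clusters.

Choose a vertex $z_C$ in every cluster. For $f\in U$ put $\bar f(C)=f(z_C)$, and put $w(x)=f(x)-f(z_C)$ for $x\in C$. Consider the form
$$Q(f)=\sum_xw(x)^2+d\sum_{xy}\big(w(x)^2+w(y)^2\big),$$
where $xy$ runs over the edges of $G$ that represent edges of $T$. Its coefficients sum to $O(n)$, so its trace on $U$ is $o(n/\sigma)=o(k)$. By \eqref{eq:trace}, for some $\e\to0$ we have $Q(f)\le\e\|f\|^2$ on a subspace of dimension $k'$. For a unit vector $f$ in this subspace, the triangle inequality gives
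$$d'\sum_Cm_C\bar f(C)^2\ge(1-\sqrt\e)^2,\qquad\sqrt{\E_T(\bar f)}\le\sqrt{\mu_k}+\sqrt{2\e/d}.$$
So $f\mapsto\bar f$ is injective on the subspace, and $T$ has at least $k'$ vertices. As $d\mu_k=O(1)$, we obtain $\nu_{k'}\le d\mu_k+o(1)$. By Lemma~\ref{lem:masses}, $\nu_{k'}\ge(k'/M)^2$, which is bounded away from zero. Therefore $d\mu_k\ge(1-o(1))\nu_{k'}$, and
\begin{equation}\label{eq:dense}
\tau_k=\frac{d^2}{d\mu_k}\le(1+o(1))\frac{n^2}{M^2\nu_{k'}}.
\end{equation}

For $k=2$ and $k=3$, Lemma~\ref{lem:masses} gives $M^2\nu_k\ge\frac{64}9>\frac{2\pi^2}3$ and $M^2\nu_k\ge16>\frac{3\pi^2}2$, respectively. So $\tau_k$ falls short of $c_kn^2$ by a constant factor. With Case~1, this proves the upper bound for $k\le3$ and assertion (i).

For $k\ge4$, Lemma~\ref{lem:masses} and \eqref{eq:dense} give $\tau_k\le(1+o(1))n^2/(k+1)^2$. Suppose that equality holds asymptotically. If $M\ge k'+1$, then \eqref{eq:stable} forces $M=(1+o(1))(k+1)$, because $\frac{k'-3}{4k'}\ge\frac1{16}$. If $M<k'+1$, then Lemma~\ref{lem:masses}(i) forces $k\to\infty$, and $k'\le M<k'+1$ gives the same conclusion. Since $M=(1+o(1))n/d$, this proves (ii).\qed

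\section{Maximum relaxation times of arbitrary graphs}

The method also applies without any degree condition. The constant arises from the same optimization as in the maximum hitting time of Brightwell and Winkler \cite{BW}.

\begin{theorem}\label{thm:general}
Let $k\ge2$ and $n/k\to\infty$. The maximum of $\tau_k$ over all graphs on $n$ vertices is $(1+o(1))\frac{4n^3}{27k^3}$.
\end{theorem}
\begin{proof}
Let $d_x$ be the degree of $x$. The number $\lambda_k=1/\tau_k$ is given by \eqref{eq:minmax} with the norm $\|f\|^2=\sum_xd_xf(x)^2$. In this proof we use this norm, and define $u_i$, $U$ and $F$ from the corresponding eigenvectors.

For the construction, join $k$ cliques of order $\lfloor2\sigma/3\rfloor$ to a common center by paths with $\lfloor\sigma/3\rfloor$ edges. Attach any unused vertices to the center. For each clique, take the function that is $1$ on it, linear on its path and $0$ elsewhere. These functions show that $\lambda_k\le(1+o(1))\frac{27}{4\sigma^3}$.

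For the converse, assume that $\lambda_k\le7/\sigma^3$.

\medskip
\noindent{\bf Step 1.} {\em Edges between vertices of large degree.}
Let $E_1$ consist of the edges whose ends both have degree above $\sigma^{9/8}$, and let $A_1$ be its adjacency matrix. Put
$$Q_1(f)=\sum_{xy\in E_1}\big(f(x)^2+f(y)^2\big)\le\E(f)+f^\top A_1f.$$
The squared Frobenius norm of $D^{-1/2}A_1D^{-1/2}$ is at most $n\sigma^{-9/8}=k\sigma^{-1/8}$. The vectors $D^{1/2}u_i$ are orthonormal in the standard inner product, so Cauchy--Schwarz gives $\tr Q_1\le k\lambda_k+k\sigma^{-1/16}$. Let $m_x$ be the number of edges at $x$ that are not in $E_1$. Then
$$\|f\|^2=Q_1(f)+\sum_xm_xf(x)^2,\qquad\sum_xm_x\le2n\sigma^{9/8}.$$

\noindent{\bf Step 2.} {\em Clusters.}
Apply Lemma~\ref{lem:split} with $h=1$ and $j=\lceil\sigma^{7/8}\rceil$. Let $f\in U$ be a unit vector, and let $x,y$ lie in one cluster, with $f(x)>f(y)$. More than $j$ edges cross each level between $f(y)$ and $f(x)$, so
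$$\frac j2(f(x)-f(y))^2\le j\int_{f(y)}^{f(x)}2|t|\,dt\le\sum_{vw\in E(G)}|f(v)-f(w)|\big(|f(v)|+|f(w)|\big)\le\sqrt{2\lambda_k}.$$
Thus $\|F(x)-F(y)\|^2=O(\sigma^{-19/8})$ within clusters.

\medskip
\noindent{\bf Step 3.} {\em Pieces.}
Give a cluster $C$ the weight $|C|$, plus $\sigma^{-15/16}$ for each edge leaving it. At most $jn$ edges join different clusters, so the total weight is $(1+o(1))n$. Put $\e=\sigma^{-1/40}$ and $k'=\lceil(1-\e)k\rceil$. Choose $Z$, the pieces $P$, the vertices $z_C,o_P,z_P$ and the graphs $H_P$ as in Subsection~\ref{sec:proof}. Each piece has at most $s=(1+o(1))\sigma$ vertices and is left by $o(\sigma^2)$ edges. By Steps 1 and 2, the form
$$Q_2(f)=\sum_{C\in Z}\sum_{x\in C}m_x(f(x)-f(z_C))^2+\sum_P\sum_{x\in P}m_x(f(o_P)-f(z_P))^2$$
has trace $O(n\sigma^{9/8-19/8})=O(k\sigma^{-1/4})$. So eventually $\tr(Q_1+Q_2)\le\e^2k$. By \eqref{eq:trace}, there is a unit $f\in U$ with $Q_1(f)+Q_2(f)\le\e$ that vanishes at every $z_C$. Define $g$ by \eqref{eq:g}. Then $\sum m_xf(x)^2\ge1-\e$ and $\sum m_x(f(x)-g(x))^2\le\e$, so $\|g\|^2\ge1-o(1)$.

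Fix a piece $P$, and let $r$ be the largest distance from $o_P$ in $H_P$. Then $g(x)^2\le r\E_P$ on $P$. A shortest path realizing this distance is induced and contains $r$ vertices of $P$. Every other vertex of $P$ has at most three neighbors on it. Hence $\sum_{x\in P}d_x\le(s-r)^2+o(\sigma^2)$. Since $r(s-r)^2\le4s^3/27$ for $0\le r\le s$, we conclude that
$$1-o(1)\le\|g\|^2\le\Big(\frac4{27}+o(1)\Big)\sigma^3\sum_P\E_P\le\Big(\frac4{27}+o(1)\Big)\sigma^3\lambda_k.\qedhere$$
\end{proof}

\section{Concluding Remarks}

Two cases remain open. The first is the sharp constant for regular graphs of odd order. The upper bound of Theorem~\ref{thm:regular} holds for them, but their degree is even, so they have no bridges and the spiders are not available. For $k=2$, Zhu \cite{Zhu} showed that the maximum then drops to $(1+o(1))n^2/\pi^2$.

The second is the range where $k$ is proportional to $n$. Since $k^2c_k<1$ and $k^2c_k\to1$, Theorem~\ref{thm:regular} shows that $\tau_k\le(1+o(1))n^2/k^2$ for regular graphs as $n/k\to\infty$, and that no constant smaller than $1$ works for all $k$. We expect that the error term can be removed.

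\begin{conjecture}\rm
Every connected regular graph on $n$ vertices satisfies $1-\eta_k\ge k^2/n^2$ for all $2\le k\le n$.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{AGquartic} M. Abdi and E. Ghorbani, Quartic graphs with minimum spectral gap, {\em J. Graph Theory} {\bf102} (2023), 205--233.
\bibitem{AGdiam} M. Abdi and E. Ghorbani, Minimum algebraic connectivity and maximum diameter: Aldous--Fill and Guiduli--Mohar conjectures, {\em J. Combin. Theory Ser. B} {\bf167} (2024), 164--188.
\bibitem{AG1} M. Abdi and E. Ghorbani, Graphs with minimum algebraic connectivity I: Proofs of Aldous--Fill and Guiduli--Mohar conjectures, arXiv:2609.26699 (2026).
\bibitem{AG2} M. Abdi and E. Ghorbani, Graphs with minimum algebraic connectivity II: Regular graphs of even degree, arXiv:2609.26700 (2026).
\bibitem{AGI} M. Abdi, E. Ghorbani, and W. Imrich, Regular graphs with minimum spectral gap, {\em European J. Combin.} {\bf95} (2021), 103328.
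\bibitem{ACTT} S.G. Aksoy, F.R. Chung, M. Tait, and J. Tobin, The maximum relaxation time of a random walk, {\em Adv. in Appl. Math.} {\bf101} (2018), 1--14.
\bibitem{AF} D. Aldous and J. Fill, {\em Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph, 2002, \url{https://www.stat.berkeley.edu/~aldous/RWG/book.pdf}.
\bibitem{BGI} C. Brand, B. Guiduli, and W. Imrich, The characterization of cubic graphs with minimal eigenvalue gap, {\em Croatica Chemica Acta} {\bf80} (2007), 193--201.
\bibitem{BW} G. Brightwell and P. Winkler, Maximum hitting time for random walks on graphs, {\em Random Structures Algorithms} {\bf1} (1990), 263--276.
\bibitem{Friedlander} L. Friedlander, Extremal properties of eigenvalues for a metric graph, {\em Ann. Inst. Fourier} {\bf55} (2005), 199--211.
\bibitem{Guiduli} B. Guiduli, The structure of trivalent graphs with minimal eigenvalue gap, {\em J. Algebraic Combin.} {\bf6} (1997), 321--329.
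\bibitem{LOG} R. Lyons and S. Oveis Gharan, Sharp bounds on random walk eigenvalues via spectral embedding, {\em Int. Math. Res. Not.} {\bf2018} (2018), 7555--7605.
\bibitem{Zhu} H. Zhu, The maximum relaxation time of a random walk on regular graphs, arXiv:2609.06818 (2026).
\end{thebibliography}
\end{document}
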